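\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title{Chen--Ruan cohomology of $\Mb_{1,n}$ via the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
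\subjclass[2020]{Primary 14H10, 14N35, 55N32; Secondary 14D23, 14H37}

\begin{abstract}
We give a short proof of Pagani's description of the twisted sectors and of the Chen--Ruan cohomology ring of $\Mb_{1,n}$. The automorphisms of a stable curve of genus $1$ act faithfully on its Hodge line, and we derive the sectors, their ages and their products from this one character. The classes of all the sectors are given by one closed formula, and the products of sectors by another.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Chen and Ruan \cite{CR} attached to an orbifold $X$ a ring $H^*_{CR}(X)$ that takes the automorphisms of its points into account. The algebraic theory is due to Abramovich, Graber and Vistoli \cite{AGV1,AGV2}. Besides $H^*(X)$, this ring has one summand for each \emph{twisted sector}, that is, for each connected component of the stack of pairs $(x,g)$ with $x\in X$ and $1\neq g\in\Aut(x)$.

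For the stack $\Mb_{1,n}$ of stable $n$-pointed curves of genus $1$, the ring was determined by Pagani \cite{P1}. Genus $2$ was studied afterwards in \cite{P2}, and the additive structure in genus $3$ in \cite{PT}. Our purpose is to give a simpler proof of the two main theorems of \cite{P1}, for all $n\geq1$ and with rational coefficients.

\begin{theorem}[Proposition \ref{base}, Theorem \ref{sectors}]\label{first}
Every twisted sector of $\Mb_{1,n}$ has the form
\[
Z\times\Mb_{0,n_1}\times\Mb_{0,n_2}\times\Mb_{0,n_3}\times\Mb_{0,n_4}\qquad(n_i\geq3),
\]
with $Z$ one of the stacks $B\mu_3$, $B\mu_4$, $B\mu_6$, $\PP(4,6)$, $\PP(2,4)$, $\PP(2,2)$.
\end{theorem}

\begin{theorem}[Theorem \ref{main}]\label{second}
The fundamental classes of the twisted sectors generate $H^*_{CR}(\Mb_{1,n})$ as an algebra over $H^*(\Mb_{1,n})$, and the explicit relations \textup{(R1)--(R4)} of Section \ref{secring} are a complete set of relations.
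\end{theorem}

The only earlier proof we know is the original one. It identifies the one-dimensional sectors by blowing up Weierstrass families, and it computes the classes of the sectors one at a time in bases of the Chow groups of $\Mb_{1,k}$, $k\leq4$. It then goes through lists of normal bundles, of double sectors and of Galois covers, and ends with a list of products. We replace these steps by the following arguments.
\begin{enumerate}
\item An automorphism is determined by its eigenvalue $\zeta$ on the dual of the Hodge line. It acts by $\zeta$ on the smoothing parameter of every rational tail, so tails cannot be smoothed within a twisted sector. This splits off the genus $0$ factors. The remaining factor is a point, or is identified by the uniqueness of normalization.
\item A certain product of $\psi$ classes vanishes on all the rational tail divisors. By Poincar\'e duality it gives the classes of all the sectors at once (Theorem \ref{class}).
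\item The normal directions to a sector have eigenvalues $\zeta$ and $\zeta^2$ only. A product of two sectors is therefore governed by two ``carries'' in the addition of angles.
\end{enumerate}

We keep from \cite{P1} the indexing of the sectors by partitions, the reduction of the generation statement to the surjectivity of pull-backs, and the choice of generators of $H^*(\Mb_{1,n})$, which goes back to Belorousski \cite{Be}. No result of \cite{P1} is assumed. The description of the excess bundle by eigenvalues (Lemma \ref{excess}) is due to Borisov--Chen--Smith \cite{BCS} for toric stacks and to Chen--Hu \cite{CH} for abelian orbifolds; see \cite{JKK} for the general case. We include its short proof. The shape of our product formula is modelled on \cite{BCS,CH}. Testing the smoothability of a sector on the smoothing parameters of the nodes is standard, see \cite[Section 2]{P2}. Products of successively pulled back $\psi$ classes are also familiar, see for instance \cite{Mo}, but we have not seen Theorem \ref{class} elsewhere.

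The three results on ordinary cohomology that we quote are stated in Theorem \ref{known}. The deepest one, due to Petersen, serves the same purpose as in \cite{P1}. Here it enters only in Proposition \ref{ideal}, to list generators of ideals that have already been determined without it.

\subsection{Description of the sections}
Section \ref{secfound} fixes the notation. Section \ref{secvector} proves Theorem \ref{first} and computes the classes of the sectors. Sections \ref{secage} and \ref{secexcess} treat the ages and the excess bundle. Theorem \ref{second} is stated in full and proved in Section \ref{secring}.

\section{Foundations}\label{secfound}

\subsection{General notation}
Stacks are Deligne--Mumford stacks over $\CC$, and cohomology has rational coefficients. In particular Poincar\'e duality holds on smooth proper stacks. Degrees and push-forwards are stack-theoretic, so that $BG$ has degree $1/|G|$. We often denote a class and its pull-backs by the same letter. We write $[n]=\{1,\dots,n\}$, $\fr{s}\in[0,1)$ for the fractional part of $s$, and $\zeta_\theta=\exp(2\pi\sqrt{-1}\,\theta)$.

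\subsection{Notation for $\Mb_{1,n}$, and known results}\label{secnot}
Set $X=\Mb_{1,n}$. We refer to \cite{ACG} for the standard facts on stable curves used below. The Weierstrass equation $y^2=x^3+ax+b$ identifies $\Mb_{1,1}$ with $\PP(4,6)$, and the Hodge bundle $\EE$ with $\cO(1)$. The Hodge bundle of $X$ is pulled back from $\Mb_{1,1}$. Hence $\lambda=c_1(\EE)$ satisfies $\lambda^2=0$. The divisor $D_{irr}$ of curves with a nonseparating node has class $12\lambda$.

For $S\subset[n]$ with $|S|\geq2$, let $D_S$ be the smooth divisor of curves in which a node cuts off a genus $0$ subcurve with marking set $S$, and let $d_S$ be its class. Two such divisors meet only if the two sets are nested or disjoint.

For $A\subset[n]$ with largest element $j$, let $\psi_A$ be the pull-back to $X$ of the cotangent class $\psi_j=\lambda+\sum_{S\ni j}d_S$ of $\Mb_{1,A}$. Explicitly,
\begin{equation}\label{psi}
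\psi_A=\lambda+\sum_{j\in S,\ |S\cap A|\geq2}d_S .
\end{equation}
If $S\cap A=\{i,j\}$ with $i\neq j$, then $D_S$ maps to the divisor of $\Mb_{1,A}$ on which $j$ lies on a rigid, three-pointed rational component. Therefore
\begin{equation}\label{vanish}
\psi_A|_{D_S}=0\qquad\text{if $\max A\in S$ and $|S\cap A|=2$.}
\end{equation}

A curve $C\in X$ consists of a \emph{core} $E$, which is a smooth genus $1$ curve or a cycle of rational curves, and of trees of rational curves attached to it, the \emph{tails}. Contracting the tails sends the markings onto distinct smooth points $q_1,\dots,q_k$ of $E$, and $(E,q_1,\dots,q_k)$ is stable. The fibres of $[n]\to\{q_1,\dots,q_k\}$ form a partition $\Pi=\{I_1,\dots,I_k\}$ of $[n]$. We always write $k$ for the number of blocks of $\Pi$, and we number the blocks so that their least elements satisfy $i_1<\dots<i_k$. Put
\[
M_\Pi=\prod_{I\in\Pi,\ |I|\geq2}\Mb_{0,I\sqcup\bullet},\qquad
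D_\Pi=\bigcap_{I\in\Pi,\ |I|\geq2}D_I,\qquad
d_\Pi=\prod_{I\in\Pi,\ |I|\geq2}d_I .
\]
The intersection $D_\Pi$ is transversal, and gluing identifies it with $\Mb_{1,k}\times M_\Pi$. If $U_k\subset\Mb_{1,k}$ is the open substack of curves without tails, then the curves with partition $\Pi$ form the open substack
\[
X_\Pi=U_k\times M_\Pi\subset D_\Pi .
\]

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}[\upshape(1)]
\item \textup{(Keel \cite{Ke})} The ring $H^*(\Mb_{0,I\sqcup\bullet})$ is generated by the boundary divisor classes $\Delta_S$, with $S\subsetneq I$ and $|S|\geq2$. The defining relations are that $\Delta_S\Delta_T=0$ unless $S$ and $T$ are nested or disjoint, and that $h_{ij}=\sum_{S\ni i,j}\Delta_S$ is the same for all pairs $i\neq j$ in $I$.
\item \textup{(Arbarello--Cornalba \cite{AC})} The classes $\lambda$ and $d_S$ span $H^2(\Mb_{1,n})$.
\item \textup{(Petersen \cite{Pe})} The classes of the closures of the strata of curves of fixed topological type span the even cohomology of $\Mb_{1,n}$.
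\end{enumerate}
\end{theorem}

\noindent Keel's four-point relations read $h_{ij}+h_{pq}=h_{ip}+h_{jq}$ for distinct $i,j,p,q\in I\sqcup\bullet$, where $h$ is zero if one of its indices is $\bullet$. This is equivalent to the form given in (1). We need (2) only for $n\leq4$.

\section{The Chen--Ruan cohomology of $\Mb_{1,n}$ as a vector space}\label{secvector}

\subsection{The inertia stack and the Hodge character}
As a vector space, $H^*_{CR}(X)$ is the cohomology of the \emph{inertia stack} $\cI(X)=X\times_{X\times X}X$, which parametrizes pairs $(C,g)$ with $g\in\Aut(C)$. For such a pair, let $\chi(g)$ be the scalar by which $g$ acts on the fibre of $\EE^{-1}$. Equivalently, $g^*\omega=\chi(g)\omega$ for a generator $\omega$ of $H^0(C,\omega_C)$.

\begin{lemma}\label{hodge}
Every $g\in\Aut(C)$ is the identity on the tails and acts on each $T_{q_i}E$ by $\chi(g)$. The character $\chi\colon\Aut(C)\to\CC^*$ is injective. If $E$ is singular, it takes values in $\{\pm1\}$.
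\end{lemma}

\begin{proof}
Each tail carries a marking, so it is preserved by $g$, and stable curves of genus $0$ have no nontrivial automorphisms. The form $\omega$ trivializes $\omega_E$, so it identifies $T_{q_i}E$ with the fibre of $\EE^{-1}$. By stability every component of $E$ contains some $q_i$. An automorphism of finite order of an irreducible curve is trivial if it fixes a smooth point and acts trivially on the tangent line there. Hence $\chi$ is injective. If $E$ is a cycle, the residues of $\omega$ along the branches of its nodes are nonzero and agree up to sign, so $\chi(g)=\pm1$.
\end{proof}

Analytically near $C$ we have $X=[V/G]$, where $G=\Aut(C)$ acts linearly on a ball $V\subset T_CX$. Since $G$ is abelian, $\cI(X)$ is there the disjoint union of the stacks $[V^g/G]$, $g\in G$. The locally constant function $\chi$ takes different values on them. Thus
\[
\cI(X)=\coprod_{\theta\in[0,1)}X^\theta ,
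\]
where $X^\theta\subset X$ is the smooth closed substack of curves having an automorphism $g$ with $\chi(g)=\zeta_\theta$. As a substack of $X$, it depends only on the order of $\zeta_\theta$. Define
\[
Z_{k,\theta}=U_k\cap(\Mb_{1,k})^\theta,\qquad Y_{\Pi,\theta}=X_\Pi\cap X^\theta .
\]
As $M_\Pi$ is a variety and $\EE|_{X_\Pi}$ is pulled back from $U_k$, we have $Y_{\Pi,\theta}=Z_{k,\theta}\times M_\Pi$.

\begin{lemma}\label{split}
If $\theta\neq0$, then $Y_{\Pi,\theta}$ is open and closed in $X^\theta$. In particular $Z_{k,\theta}$ is smooth and proper.
\end{lemma}

\begin{proof}
Work in a chart $[V/G]$ centred at a point of $Y_{\Pi,\theta}$, and let $\chi(g)=\zeta_\theta$. Let $R$ be the tail with marking set $I\in\Pi$, attached at $q$. The normal line to $D_I$ is $T_qE\otimes T_qR$, on which $g$ acts by $\zeta_\theta\neq1$. By averaging, $D_I$ has a local equation $t$ with $t\circ g=\zeta_\theta t$, and such a function vanishes on $V^g$. So $X^\theta$ is locally contained in $D_\Pi$, hence in its open substack $X_\Pi$. This shows that $Y_{\Pi,\theta}$ is open in $X^\theta$. These open substacks partition $X^\theta$, so they are also closed. For the last claim, take the partition of $[k]$ into singletons.
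\end{proof}

\subsection{The twisted sectors}

\begin{notation}
Let $\Theta=\{\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$ and $m=m(\theta)=|1-\zeta_\theta|^2$. We call the pair $(\Pi,\theta)$ \emph{admissible} if $\theta\in\Theta$ and $k\leq m(\theta)$.
\end{notation}

\begin{proposition}\label{base}
For $\theta\neq0$, the stack $Z_{k,\theta}$ is nonempty exactly when $\theta\in\Theta$ and $k\leq m$. In that case the forgetful map $Z_{k,\theta}\to Z_{1,\theta}$ is finite of degree $(k-1)!\binom{m-1}{k-1}$. The stacks $Z_{k,\theta}$, and the class $c_\theta$ of $Z_{1,\theta}$ in $\Mb_{1,1}$, are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccc|c}
\theta & m & k=1 & k=2 & k=3 & k=4 & c_\theta\\ \hline
1/2 & 4 & \PP(4,6) & \PP(2,4) & \PP(2,2) & \PP(2,2) & 1\\
1/3,\ 2/3 & 3 & B\mu_6 & B\mu_3 & B\mu_3 & & 4\lambda\\
1/4,\ 3/4 & 2 & B\mu_4 & B\mu_4 & & & 6\lambda\\
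1/6,\ 5/6 & 1 & B\mu_6 & & & & 4\lambda
\end{array}
\]
\end{proposition}

\begin{proof}
Let $(E,q_1,\dots,q_k)\in Z_{k,\theta}$ and $\chi(g)=\zeta_\theta$. If $E$ is smooth, write $E=\CC/\Lambda$ with origin $q_1$. Then $g$ is multiplication by $\zeta_\theta$, so $\theta\in\Theta$, and the fixed points of $g$ form a group of order $\deg(1-g)=m$. The points $q_2,\dots,q_k$ can be any distinct nonzero elements of this group. There are $(k-1)!\binom{m-1}{k-1}$ choices, which accounts for the degree.

Suppose that $\theta\neq1/2$. Then $E$ is smooth by Lemma \ref{hodge}. It is the curve $b=0$ if $\zeta_\theta$ has order $4$, and the curve $a=0$ otherwise. This gives $c_\theta$. Since $m\leq3$, the choice of $q_2,\dots,q_k$ is unique up to $-1$. So $Z_{k,\theta}$ is a single reduced point. Its group is $\mu_4$ in the first case. In the second case it is $\mu_6$ for $k=1$ and $\mu_3$ for $k>1$, because an automorphism of order $6$ has only one fixed point.

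Now let $Z=Z_{k,1/2}$. If $E$ is singular, choose on the normalization of each component a coordinate $z$ with the nodes at $0,\infty$ and a marking at $1$. As $g$ fixes $1$ and negates $dz/z$, it is $z\mapsto1/z$. All markings thus lie at $z=\pm1$, so $Z$ contains only finitely many singular curves. Moreover $g$ exchanges two nodes, or the two branches of the only node. In both cases it fixes a nonzero vector in the space of smoothing parameters of the nodes, which is a quotient of $T_E\Mb_{1,k}$. So $E$ is not an isolated point of $Z$. Hence smooth curves are dense in $Z$, and $k\leq4$. The map $Z\to\PP(4,6)$ is proper by Lemma \ref{split}, is representable by Lemma \ref{hodge}, and has finite fibres. It is therefore finite.

Let $P_k$ be the stack of factorizations
\[
x^3+ax+b=(x-x_2)\cdots(x-x_k)\,h(x),\qquad(a,b)\neq(0,0),
\]
modulo $\mathbb{G}_m$, where the roots $x_j$ have weight $2$. Then $P_1=\PP(4,6)$. For $k=2$ the free coordinates are $(x_2,a)$, so $P_2=\PP(2,4)$. For $k=3,4$ they are $(x_2,x_3)$, because the three roots add up to zero, so $P_k=\PP(2,2)$. The nonzero $2$-torsion points of a smooth Weierstrass curve are the points with $y=0$. Hence $Z$ and $P_k$ restrict to the same \'etale cover of $\M_{1,1}$. Both are smooth, are finite over $\PP(4,6)$, and contain this cover as a dense open substack. So both are the normalization of $\PP(4,6)$ in this cover, and $Z\cong P_k$.
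\end{proof}

Lemma \ref{split} and Proposition \ref{base} give the following statement. It contains Theorem \ref{first}, since $\Mb_{0,3}$ is a point.

\begin{theorem}\label{sectors}
The twisted sectors of $X$ are the stacks $Y_{\Pi,\theta}=Z_{k,\theta}\times M_\Pi$, one for each admissible pair $(\Pi,\theta)$.
\end{theorem}

\subsection{The classes of the twisted sectors}

\begin{theorem}\label{class}
For every admissible pair $(\Pi,\theta)$, the class of $Y_{\Pi,\theta}$ in $H^*(X)$ is
\begin{equation}\label{classformula}
c_{\Pi,\theta}:=\binom{m-1}{k-1}\,c_\theta\,d_\Pi\prod_{j=2}^k\psi_{\{i_1,\dots,i_j\}} .
\end{equation}
\end{theorem}

\noindent By \eqref{psi}, this is a product of explicit linear forms in $\lambda$ and the $d_S$.

\begin{proof}
The map $X\to\Mb_{1,k}$ that remembers the markings $i_1,\dots,i_k$ restricts to the first projection on $D_\Pi=\Mb_{1,k}\times M_\Pi$. By the projection formula, it is enough to show that the class
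\[
\delta=[Z_{k,\theta}]-\binom{m-1}{k-1}c_\theta\,\gamma,\qquad\text{where }\gamma=\psi_{[2]}\psi_{[3]}\cdots\psi_{[k]},
\]
vanishes on $\Mb_{1,k}$. Let $\pi\colon\Mb_{1,k}\to\Mb_{1,1}$ remember the first marking. The class $\psi_j$ has degree $j-1$ on the fibres of $\Mb_{1,j}\to\Mb_{1,j-1}$, so $\pi_*\gamma=(k-1)!$. Proposition \ref{base} now gives $\pi_*\delta=0$. If $\theta\neq1/2$, then $\delta$ has top degree and we are done.

If $\theta=1/2$, then $\delta$ is a curve class with $\int\lambda\delta=0$. The curve $Z_{k,1/2}\subset U_k$ misses every $D_S$. Also $d_S\gamma=0$: if $j$ is the second smallest element of $S$, then $\psi_{[j]}$ vanishes on $D_S$ by \eqref{vanish}. So $\delta$ is orthogonal to $H^2(\Mb_{1,k})$ by Theorem \ref{known}(2), and $\delta=0$.
\end{proof}

\section{The age grading}\label{secage}

If $g$ acts on $T_CX$ with eigenvalues $\zeta_{s_1},\dots,\zeta_{s_n}$, where $s_i\in[0,1)$, the \emph{age} of the sector through $(C,g)$ is $\sum s_i$. The grading of $H^*_{CR}(X)$ is obtained by raising the degrees on each sector by twice its age.

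\begin{lemma}\label{tangent}
The restriction of $T_X$ to $\M_{1,k}\times M_\Pi$ has a filtration with graded pieces
\[
T_{M_\Pi},\qquad \EE^{-2},\qquad \EE^{-1}\ \ (k-1\text{ times}),\qquad \cO(D_I)\ \ (I\in\Pi,\ |I|\geq2).
\]
Automorphisms act trivially on the first piece, by $\chi^2$ on the second, and by $\chi$ on all the others.
\end{lemma}

\begin{proof}
The normal bundle of $X_\Pi$ is the sum of the $\cO(D_I)$, and the action on these was found in the proof of Lemma \ref{split}. The relative tangent space of $\M_{1,k}\to\M_{1,1}$ is $\bigoplus_{j\geq2}T_{q_j}E$, and each summand is the fibre of $\EE^{-1}$. The tangent space of $\M_{1,1}$ is $H^0(E,\omega_E^{2})^\vee$, the fibre of $\EE^{-2}$.
\end{proof}

Every twisted sector contains a curve with smooth core, so we obtain:

\begin{corollary}\label{age}
The age of $Y_{\Pi,\theta}$ is $\fr{2\theta}+(k-1+t)\theta$, where $t$ is the number of blocks of $\Pi$ with at least two elements.
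\end{corollary}

\section{The second inertia stack and the excess bundle}\label{secexcess}

We recall the definition of the product \cite{CR,FG}. The second inertia stack $\cI(X)\times_X\cI(X)$ is the disjoint union of the intersections $X^\theta\cap X^{\theta'}$, which are smooth, being linear in the charts. Let $W$ be a connected component of $X^\theta\cap X^{\theta'}$. Put $g_1=\zeta_\theta$, $g_2=\zeta_{\theta'}$ and $g_3=(g_1g_2)^{-1}$. Through $\chi$, the group $G$ that they generate is a group of automorphisms of each curve in $W$, so it acts on $T_X|_W$.

Let $\Sigma\to\PP^1$ be the $G$-cover with monodromies $g_1,g_2,g_3$ at three points. Thus $g_j$, of order $r_j$, acts by $\zeta_{1/r_j}$ on the tangent lines at the points over the $j$-th one. The \emph{excess bundle} on $W$ is
\[
\cR=\bigl(H^1(\Sigma,\cO_\Sigma)\otimes T_X|_W\bigr)^G .
\]
Let $\iota$ be the inclusion of $W$ in $X^{\fr{\theta+\theta'}}$. The product of $\alpha\in H^*(X^\theta)$ and $\beta\in H^*(X^{\theta'})$ is
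\begin{equation}\label{product}
\alpha*\beta=\sum_W\iota_*\bigl(\alpha|_W\cdot\beta|_W\cdot c_{top}(\cR)\bigr).
\end{equation}
It is associative and respects the grading \cite{CR}.

\begin{lemma}[\cite{BCS,CH}]\label{excess}
For a character $\rho$ of $G$, write $\rho(g_j)=\zeta_{s_j}$ with $s_j\in[0,1)$. Then $\cR$ is isomorphic to the sum of the $\rho$-eigenbundles of $T_X|_W$ for which $s_1+s_2>1$.
\end{lemma}

\begin{proof}
The multiplicity in $\cR$ of the $\rho$-eigenbundle is $h^1(\PP^1,L)$, where $L$ is the line bundle of functions $\phi$ on $\Sigma$ with $\phi\circ g=\rho(g)\phi$ for all $g\in G$. A generator of $L$ near the $j$-th point vanishes to order $r_js_j$ at each of the $|G|/r_j$ points above it. Elsewhere, local generators do not vanish. Hence $\deg L=-(s_1+s_2+s_3)\in\{0,-1,-2\}$. The multiplicity is $1$ if the degree is $-2$, which means that $s_1+s_2>1$, and it is $0$ otherwise.
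\end{proof}

In particular $\cR=0$ if one of the $g_j$ is trivial. Thus $H^*(X)=H^*(X^0)$ is a subring, and it acts on the cohomology of each sector, from either side, by restriction and cup product.

\section{Pull-backs to the twisted sectors and the ring structure}\label{secring}

For an admissible pair $(\Pi,\theta)$, let $y_{\Pi,\theta}\in H^0(Y_{\Pi,\theta})\subset H^*_{CR}(X)$ be the fundamental class. For any other pair with $\theta\neq0$, put $y_{\Pi,\theta}=0$. Define the \emph{carry}
\[
\kappa(s,s')=\fr{s}+\fr{s'}-\fr{s+s'}\in\{0,1\},
\]
and, for an admissible pair, the integer
\[
\nu=\begin{cases}
6&\text{if $\theta\in\{1/4,3/4\}$ and $k=1$,}\\
2&\text{if $\theta\in\{1/4,3/4\}$ and $k=2$,}\\
4&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{main}
The ring $H^*_{CR}(X)$ is the quotient of the polynomial ring over $H^*(X)$ in central variables $y_{\Pi,\theta}$, indexed by the admissible pairs, by the relations
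\begin{align}
\alpha\,y_{\Pi,\theta}&=0 &&(\alpha\in J_{\Pi,\theta}),\tag{R1}\\
y_{\Pi,\theta}\,y_{\Pi',\theta'}&=0 &&(\Pi\neq\Pi'),\tag{R2}\\
y_{\Pi,\theta}\,y_{\Pi,1-\theta}&=c_{\Pi,\theta},\tag{R3}\\
y_{\Pi,\theta}\,y_{\Pi,\theta'}&=\bigl((-\lambda)^{k-1}d_\Pi\bigr)^{\kappa(\theta,\theta')}(\nu\lambda)^{\kappa(2\theta,2\theta')}\,y_{\Pi,\fr{\theta+\theta'}} &&(\theta+\theta'\neq1).\tag{R4}
\end{align}
Here $c_{\Pi,\theta}$ is the class \eqref{classformula}, and $J_{\Pi,\theta}\subset H^*(X)$ is its annihilator, generators of which are listed in Proposition \ref{ideal}. A factor with exponent $0$ is omitted.
\end{theorem}

\begin{proof}
Let $Q$ be the ring with this presentation. The fundamental classes are central by \eqref{product} and Lemma \ref{excess}. They satisfy the relations by Propositions \ref{pull} and \ref{products} below. So there is a homomorphism of $H^*(X)$-algebras $Q\to H^*_{CR}(X)$. By (R2)--(R4), the module $Q$ is spanned over $H^*(X)$ by $1$ and the $y_{\Pi,\theta}$. Using (R1), we get maps
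\[
H^*(X)\oplus\bigoplus_{(\Pi,\theta)}H^*(X)/J_{\Pi,\theta}\twoheadrightarrow Q\to H^*_{CR}(X).
\]
The composition is bijective by Theorem \ref{sectors} and Proposition \ref{pull}. Hence so is the second map.
\end{proof}

\subsection{Pull-backs}
Fix a twisted sector $Y=Y_{\Pi,\theta}$, with inclusion $f\colon Y\to X$. By Proposition \ref{base}, the ring $H^*(Z_{k,\theta})$ is $\QQ[\lambda]/(\lambda^2)$ if $\theta=1/2$, and $\QQ[\lambda]/(\lambda)$ otherwise. Together with the K\"unneth formula and Theorem \ref{known}(1), this gives a presentation of $H^*(Y)$. Its generators are $\lambda$ and the $\Delta_S$ with $S$ properly contained in a block of $\Pi$.

\begin{proposition}\label{pull}
The map $f^*\colon H^*(X)\to H^*(Y)$ is surjective, with kernel $J_{\Pi,\theta}$.
\end{proposition}

\begin{proof}
If $S$ is properly contained in a block, then $D_S$ meets $D_\Pi$ transversally and $f^*d_S=\Delta_S$. So $f^*$ is surjective. By Poincar\'e duality its transpose $f_*$ is injective. Finally, $f_*f^*\alpha=\alpha\,c_{\Pi,\theta}$ by Theorem \ref{class}.
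\end{proof}

To list generators of $J_{\Pi,\theta}$ one needs generators of $H^*(X)$. We call \emph{polygon class} the class of a closed stratum whose general curve is a cycle of at least two rational curves, without tails. These are among the subbanana cycles of \cite{P1}.

\begin{proposition}\label{ideal}
The ideal $J_{\Pi,\theta}$ is generated by:
\begin{enumerate}[\upshape(a)]
\item the classes $d_S$ with $S$ not contained in a block of $\Pi$;
\item the classes $\psi_{\{i,j\}}=\lambda+\sum_{S\ni i,j}d_S$ with $i\neq j$ in the same block;
\item the class $\lambda$, if $\theta\neq1/2$;
\item the polygon classes and the classes of odd degree.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by these classes. We first check that $f^*J=0$. The divisors in (a) miss $X_\Pi$, and the classes (b) vanish on $D_\Pi$ by \eqref{vanish}. The class (c) and the odd classes restrict to zero by the description of $H^*(Y)$. Let $B$ be a polygon stratum, of codimension $\ell\geq2$. All nonseparating nodes of a curve lie on its core. So $B\cap X_\Pi=B'\times M_\Pi$ as sets, where $B'\subset U_k$ is closed and consists of curves with at least $\ell$ nodes, and thus has codimension at least $\ell$. It follows that $[B]|_{X_\Pi}$ is a combination of classes of components of $B'\times M_\Pi$, and is pulled back from $H^{2\ell}(U_k)$. It vanishes on $Y$ because $\dim Z_{k,\theta}\leq1$.

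Next, a stratum is determined by the types $S_1,\dots,S_p$ of its separating nodes and by the closed stratum $B$ obtained by smoothing them. As the boundary has normal crossings, the class of its closure is $[B]\,d_{S_1}\cdots d_{S_p}$. Here $[B]$ is $1$, $12\lambda$ or a polygon class. By Theorem \ref{known}(3), the ring $H^*(X)/J$ is therefore generated by $\lambda$ and the $d_S$ with $S$ contained in a block. For $i\neq j$ in a block $I$, (a) and (b) give
\[
\sum_{i,j\in S\subsetneq I}d_S\equiv-\lambda-d_I\pmod J .
\]
This eliminates the generator $d_I$, and shows that the left side does not depend on $i,j$. So Keel's linear relations hold modulo $J$. His quadratic relations, and $\lambda^2=0$, hold already in $H^*(X)$. In view of (c), the assignment $\lambda\mapsto\lambda$, $\Delta_S\mapsto d_S$ defines a surjection $H^*(Y)\to H^*(X)/J$. Its composition with $f^*$ is the identity, so $J=\ker f^*$.
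\end{proof}

\subsection{Products of the fundamental classes}

\begin{proposition}\label{products}
The relations \textup{(R2)}, \textup{(R3)} and \textup{(R4)} hold in $H^*_{CR}(X)$.
\end{proposition}

\begin{proof}
Sectors with different partitions have disjoint images in $X$, which gives (R2). Let $W=Y_{\Pi,\theta}\cap Y_{\Pi,\theta'}$. If $\theta+\theta'=1$, then $W=Y_{\Pi,\theta}$ and $\cR=0$, so (R3) is Theorem \ref{class}.

Suppose that $\theta''=\fr{\theta+\theta'}$ is not zero, and put $Y''=Y_{\Pi,\theta''}\supset W$. If $Y''$ is empty, both sides of (R4) vanish, so assume that it is not. The cyclic group $G$ has order $r$ dividing $12$, and any two of $g_1,g_2,g_3$ generate it. It has at most two maximal subgroups, each containing at most one of the $g_j$. So some $g_j$ generates $G$, and $W$ is one of the three nonempty stacks $Y_{\Pi,\theta}$, $Y_{\Pi,\theta'}$, $Y''$. No $g_j$ is trivial, so $r>2$. Hence
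\[
W=Z_{k,1/r}\times M_\Pi\subset\M_{1,k}\times M_\Pi,\qquad r\in\{3,4,6\}.
\]

We apply Lemma \ref{excess} to the graded pieces of Lemma \ref{tangent}. The piece $T_{M_\Pi}$ does not contribute. The pieces $\EE^{-1}$ and $\cO(D_I)$ occur in $\cR$ exactly when $\theta+\theta'>1$, and the product of their first Chern classes is $(-\lambda)^{k-1}d_\Pi$. By the projection formula, this gives the first factor of (R4). The piece $\EE^{-2}$ occurs exactly when $\fr{2\theta}+\fr{2\theta'}>1$. It remains to see that this piece and $\iota_*$ together give the second factor.

If $\theta''\neq1/2$, then $Z_{k,\theta''}$ is a point, so $W=Y''$. The number $\fr{2\theta}+\fr{2\theta'}$ is not an integer, so $\EE^{-2}$ occurs exactly when $\kappa(2\theta,2\theta')=1$. Its first Chern class on $W$ is $-2\lambda=0=\nu\lambda$.

If $\theta''=1/2$, then neither $\theta$ nor $\theta'$ is $1/2$, and $\fr{2\theta}+\fr{2\theta'}=1$. So $\EE^{-2}$ does not occur, while $\kappa(2\theta,2\theta')=1$. Now $r$ is $4$ or $6$, and $W\subset Y''$ is the zero divisor of a weighted homogeneous coordinate of $Z_{k,1/2}$. This coordinate is $a$ if $r=6$ (which forces $k=1$), it is $b$ if $r=4$ and $k=1$, and it is $x_2$ if $r=4$ and $k=2$. Its weight is $\nu$ in each case, so $\iota_*1=\nu\lambda$.
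\end{proof}

\begin{remark}
The coarse space of a twisted sector is $M_\Pi$ or $\PP^1\times M_\Pi$, so by \cite{Ke} its rational Chow ring is also generated by $\lambda$ and the $\Delta_S$. Hence, as noted in \cite{P1}, the fundamental classes also generate the stringy Chow ring of $X$ over its ordinary Chow ring.
\end{remark}

\begin{remark}
Our sector $Y_{\Pi,\theta}$ carries the label $\zeta_\theta^{-1}$ in \cite{P1}. A reader comparing (R4) with Section 7 of the arXiv version of \cite{P1} should note two differences. First, for $k=1$ we find $y_{\Pi,2/3}\,y_{\Pi,1/6}=y_{\Pi,5/6}$, with no $\psi$ factor, in agreement with the ages of Corollary \ref{age}. Second, the class of $Z_{2,1/4}$ in $Z_{2,1/2}$ is $2\lambda$. It is not the class $6\lambda$ of the whole preimage of $Z_{1,1/4}$, because $b=-x_2(x_2^2+a)$ has a second zero.
\end{remark}

\end{document}
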